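\documentclass[12pt,reqno]{amsart}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Wigner's theorem for Hilbert modules]
{An elementary proof of Wigner's theorem for Hilbert modules over matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that a map on a Hilbert $C^*$-module over $M_d(\C)$, $d>1$, which leaves the absolute value of the inner product unchanged is a module isometry multiplied by a phase-function. We give a short proof whose only outside ingredient is the equality case of the Cauchy--Schwarz inequality. In particular, the classical theorem of Wigner is not used. The isometry is read off from the values of the map on vectors with two coordinates, and no antilinear alternative has to be excluded.
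\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Suppose that a map $T$ of a complex Hilbert space into itself satisfies $|\la Tx,Ty\ra|=|\la x,y\ra|$ for all $x,y$. By Wigner's theorem, $Tx=\varphi(x)Ux$, where $U$ is a linear or antilinear isometry and $\varphi$ is a \emph{phase-function}, that is, a scalar function with $|\varphi|=1$. See \cite{Bar} for a classical proof and \cite{Geh} for a more recent one.

Moln\'ar found an analogue for Hilbert modules over matrix algebras, first for surjective maps on sufficiently large modules \cite{Mol1} and then without these restrictions \cite{Mol2}. The proof in \cite{Mol2} rests on the solution of the Mackey--Gleason problem by Bunce and Wright and on the Jacobson--Rickart theorem on Jordan homomorphisms. It treats modules of low dimension separately. Baki\'c and Gulja\v s extended the result to modules over the algebra of compact operators \cite{BG2}, and then over any $C^*$-algebra of operators containing it \cite{BG3}. Theirs is the closest earlier approach that we know. It passes to the Hilbert space cut out of the module by a minimal projection and applies the classical Wigner theorem there, after which the antilinear case must be ruled out and the isometry lifted to the module. (We describe this method from memory, having had only the abstracts of these papers at hand.) The purpose of this note is to show that the module theorem can be proved directly, with less work than the classical theorem itself.

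We recall the definitions. An \emph{inner product module} over a $C^*$-algebra $A$ is a left $A$-module $\cH$, with a compatible complex vector space structure and a sesquilinear map $[\cdot,\cdot]:\cH\times\cH\to A$, such that
\[
[af,g]=a[f,g],\qquad [g,f]=[f,g]^*,\qquad [f,f]\geq 0
\]
for all $f,g\in\cH$ and $a\in A$, and $[f,f]=0$ only for $f=0$. It is a \emph{Hilbert $C^*$-module} if the norm $\|[f,f]\|^{1/2}$ is complete. An \emph{$A$-isometry} is a linear map $U$ satisfying $U(af)=aUf$ and $[Uf,Ug]=[f,g]$ identically. We write $|a|=(a^*a)^{1/2}$.

\begin{theorem}[Moln\'ar \cite{Mol2}]
Let $A=M_d(\C)$ with $d>1$, and let $\cH$ be a Hilbert $C^*$-module over $A$. If a function $T:\cH\to\cH$ satisfies
\begin{equation}\label{E:hyp}
|[Tf,Tg]|=|[f,g]|\qquad (f,g\in\cH),
\end{equation}
then
\[
Tf=\varphi(f)Uf\qquad (f\in\cH)
\]
for some $A$-isometry $U:\cH\to\cH$ and some phase-function $\varphi:\cH\to\C$.
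\end{theorem}

The idea is as follows. A vector of $\cH$ is a $d$-tuple of vectors from an ordinary inner product space. As $d>1$, we can put a variable vector $x$ and a fixed vector $u$ into the same tuple. The image of this tuple fixes the phase of the image of $x$ relative to that of $u$, and \eqref{E:hyp} shows that inner products are preserved with this choice of phases.

Several ingredients are borrowed. The Hilbert space associated with a minimal projection is used systematically by Baki\'c and Gulja\v s \cite{BG1,BG2}. Fixing phases against a reference vector goes back to Wigner and Bargmann \cite{Bar}. The cancellation in Step~2 below is a form of the familiar argument which recovers a Gram matrix from Bargmann's triple products $\la x,y\ra\la y,u\ra\la u,x\ra$; see \cite{CW} and \cite[Section~8]{ZX}. What we add is the observation that for $d>1$ condition \eqref{E:hyp} supplies the data for this argument directly, so that Wigner's theorem can be bypassed. No result of the cited papers is used in the proof.

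\section{Proof}

We first introduce coordinates. Let $e_{ij}$ be the matrix units of $A$ and put $K=e_{11}\cH$. For $x,y\in K$ the matrix $[x,y]=e_{11}[x,y]e_{11}$ is a multiple of $e_{11}$, so the formula $[x,y]=\la x,y\ra e_{11}$ defines a complex inner product on $K$. The \emph{coordinates} of $f\in\cH$ are the vectors $f_i=e_{1i}f\in K$. Since $[f_i,g_j]=e_{1i}[f,g]e_{j1}$, the entries of the matrix $[f,g]$ are
\begin{equation}\label{E:entries}
[f,g]_{ij}=\la f_i,g_j\ra .
\end{equation}
The map $f\mapsto(f_1,\dots,f_d)$ is a linear bijection of $\cH$ onto $K^d$, with inverse $(x_1,\dots,x_d)\mapsto\sum_i e_{i1}x_i$. We identify vectors with their tuples of coordinates; then $y\in K$ is the tuple $(y,0,\dots,0)$. We write $x\sim y$ if $x=\lambda y$ for a scalar $\lambda$ with $|\lambda|=1$.

We shall use twice the standard fact that inner products determine linear relations.

\begin{lemma}
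Let $v^1,\dots,v^n$ and $w^1,\dots,w^n$ be vectors of $\cH$ with $[w^k,w^l]=[v^k,v^l]$ for all $k,l$. If $a_k\in A$ and $\sum_k a_kv^k=0$, then $\sum_k a_kw^k=0$.
\end{lemma}

\begin{proof}
The inner product of either sum with itself is $\sum_{k,l}a_k[v^k,v^l]a_l^*$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We may assume that $\cH\neq\{0\}$, so that $K\neq\{0\}$.

\smallskip
\emph{Step 1. The hypothesis in coordinates.}
Taking $g=f$ in \eqref{E:hyp} gives $[Tf,Tf]=[f,f]$, that is,
\begin{equation}\label{E:one}
\la (Tf)_i,(Tf)_j\ra=\la f_i,f_j\ra\qquad(f\in\cH).
\end{equation}
In particular $\|(Tf)_i\|=\|f_i\|$. Hence $Ty\in K$ and $\|Ty\|=\|y\|$ for $y\in K$. Squaring $|[Ty,Tf]|=|[y,f]|$ gives $[Tf,Ty][Ty,Tf]=[f,y][y,f]$. As $y$ and $Ty$ vanish outside the first coordinate, the $(i,j)$ entry of this equation is
\begin{equation}\label{E:two}
\la (Tf)_i,Ty\ra\la Ty,(Tf)_j\ra=\la f_i,y\ra\la y,f_j\ra
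\qquad(f\in\cH,\ y\in K).
\end{equation}
For $j=i$ and $y=f_i$ we get $|\la (Tf)_i,T(f_i)\ra|=\|f_i\|^2$. Both vectors on the left have norm $\|f_i\|$, so the equality case of the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:three}
(Tf)_i\sim T(f_i).
\end{equation}

\smallskip
\emph{Step 2. An isometry of $K$.}
Fix a nonzero $u\in K$. Since $d>1$, for each $x\in K$ we can form the vector $f=(x,u,0,\dots,0)$. By \eqref{E:three} we can write
\[
Tf=\lambda_x\,(Vx,Tu,0,\dots,0),\qquad |\lambda_x|=1,\quad Vx\sim Tx,
\]
and this defines a map $V:K\to K$. We claim that
\begin{equation}\label{E:iso}
\la Vx,Vy\ra=\la x,y\ra\qquad(x,y\in K).
\end{equation}

The left side of \eqref{E:two} does not change when $Ty$ is replaced by $Vy\sim Ty$. Thus \eqref{E:one} and \eqref{E:two}, for this $f$ and $(i,j)=(1,2)$, say that
\[
\la Vx,Tu\ra=\la x,u\ra,\qquad
\la Vx,Vy\ra\la Vy,Tu\ra=\la x,y\ra\la y,u\ra
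\]
for all $x,y\in K$. The first identity, with $y$ in place of $x$, turns the second into
\[
\la Vx,Vy\ra\la y,u\ra=\la x,y\ra\la y,u\ra .
\]
So \eqref{E:iso} holds if $y\not\perp u$ and, by conjugate symmetry, if $x\not\perp u$. It also holds if $x=y$, because $\|Vy\|=\|Ty\|=\|y\|$.

Now let $y\perp u$. Neither $u$ nor $y+u$ is orthogonal to $u$, so $V$ preserves all inner products among $y$, $u$ and $y+u$. By the Lemma, $Vy=V(y+u)-Vu$. Hence $\la Vx,Vy\ra=\la x,y+u\ra-\la x,u\ra=\la x,y\ra$ for every $x\in K$, and \eqref{E:iso} is proved.

\smallskip
\emph{Step 3. All coordinates have the same phase.}
Let $f\in\cH$ be arbitrary. By \eqref{E:three} we have $(Tf)_i=\mu_iV(f_i)$ with $|\mu_i|=1$. Substitute this in \eqref{E:two}, again with $Vy$ in place of $Ty$. By \eqref{E:iso},
\[
\mu_i\overline{\mu_j}\,\la f_i,y\ra\la y,f_j\ra=\la f_i,y\ra\la y,f_j\ra
\qquad(y\in K).
\]
If $f_i$ and $f_j$ are nonzero, then some $y$ is orthogonal to neither: take $y=f_i+f_j$ if $f_i\perp f_j$, and $y=f_i$ otherwise. Therefore the $\mu_i$ belonging to the nonzero coordinates of $f$ have a common value $\varphi(f)$; we put $\varphi(0)=1$.

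The vector $Uf=\overline{\varphi(f)}\,Tf$ then has coordinates $V(f_i)$, and so $[Uf,Ug]=[f,g]$ for all $f,g\in\cH$ by \eqref{E:entries} and \eqref{E:iso}. The Lemma, applied to $f$, $g$, $af+bg$ and their images under $U$, gives
\[
U(af+bg)=aUf+bUg\qquad(a,b\in A).
\]
Thus $U$ is an $A$-isometry, and $Tf=\varphi(f)Uf$.
\end{proof}

\begin{remark}
Completeness was not used, and $T$ could equally have taken its values in a second inner product $A$-module.

The argument also proves the theorems of \cite{BG2,BG3}, in which $A$ is a $C^*$-algebra of operators on a Hilbert space of dimension greater than one and contains the compact operators. Take the matrix units of an orthonormal basis whose index set contains $1$ and $2$. Formula \eqref{E:entries} still holds, and it shows that a vector is determined by its coordinates. In particular, a vector vanishing outside the first coordinate lies in $K$. Not every family in $K$ need be the family of coordinates of a vector, but the only one we had to realize is $(x,u,0,\dots)$, and it belongs to $x+e_{21}u$. If the coefficients in the Lemma and its applications are taken from $A+\C I$, Steps 1--3 go through unchanged.
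\end{remark}

\end{document}
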